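\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title{Bracket width of Lie algebras of vector fields on non-rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\name}[1]{\textsc{#1\/}}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
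\newcommand{\Cb}{\bar{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\begin{document}

\begin{abstract}
The bracket width of a Lie algebra counts how many brackets must be added up to obtain an arbitrary element of its derived algebra. Dubouloz, Kunyavski\u\i\ and Regeta showed that it exceeds one for the simple Lie algebra of vector fields on a non-rational smooth affine curve with one place at infinity and trivial tangent sheaf.

We remove the last two hypotheses. Over an algebraically closed field of transcendence degree at least two over $\QQ$, for instance over $\mathbb C$, every non-rational smooth affine curve carries a vector field which is not a single bracket, and the width is exactly two. Over such fields this proves a conjecture of Makedonskyi and Regeta. For curves with at most three places at infinity, the result holds over every algebraically closed field of characteristic zero.
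\end{abstract}

\maketitle

\section{Introduction}

Whenever an algebraic structure has a commutator operation, one can ask how many commutators are needed to express a given element. For groups this leads to the commutator width, and the first simple groups for which it exceeds one are due to \name{Barge} and \name{Ghys} \cite{BG}. For a Lie algebra $L$, the {\it bracket width} is the least $\ell$ such that every element of $[L,L]$ has the form
$$
[x_1,y_1]+\dots+[x_\ell,y_\ell],\qquad x_i,y_i\in L .
$$
By a theorem of \name{Brown} \cite{Br}, it is equal to one for all finite-dimensional complex simple Lie algebras.

Let $k$ be an algebraically closed field of characteristic zero. The Lie algebra $\Ve(C)$ of vector fields on a smooth affine curve $C$ over $k$ is simple \cite{Jor}, \cite{Sie}. \name{Dubouloz}, \name{Kunyavski\u\i} and \name{Regeta} \cite[Theorem~A]{DKR} proved that its width is at least two if $C$ is non-rational, has a unique place at infinity, and has trivial tangent sheaf. These were the first simple Lie algebras known to have width greater than one. The same authors asked which geometric properties are responsible for this, and pointed to the Krichever--Novikov algebras of curves with several punctures as the next case to examine.

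Later work has concerned upper bounds. \name{Makedonskyi} and \name{Regeta} \cite{MR} showed that the width of $\Ve(C)$ is one for rational curves, at most two for plane curves, and at most three for curves with trivial tangent sheaf. They conjectured that it is exactly two for every non-rational plane curve \cite[Conjecture~1]{MR}. \name{Andrist} and \name{Regeta} \cite{AR} obtained the bound $(\dim X+1)^2$ for any smooth affine variety $X$. As far as we know, the lower bound of \cite{DKR} has not been extended to any further curve. Our first main result extends it to all of them, provided the ground field is not too small.

\begin{thA} (Theorems \ref{explicit}, \ref{trdegtwo} and \ref{threeplaces}, and Proposition \ref{two})
Let $C$ be a non-rational smooth affine curve over $k$. Suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] $k$ has transcendence degree at least two over $\QQ$;
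\item[(ii)] $C$ is defined over a proper algebraically closed subfield of $k$;
\item[(iii)] $C$ has at most three places at infinity.
\end{itemize}
Then some vector field on $C$ is not a single bracket, and the bracket width of $\Ve(C)$ is equal to two.
\end{thA}

Under (i), and in particular over $\mathbb C$, we thus have a complete answer: {\it the width of $\Ve(C)$ is one if $C$ is rational and two otherwise.} This proves the conjecture of \cite{MR} over these fields, without the assumption that $C$ is plane. It also shows that a Krichever--Novikov algebra of vector fields \cite{Sch} has width one exactly in genus zero, whatever the number of punctures. The cases which we cannot decide are those where $C$ has at least four places at infinity and either $k=\Qb$, or $k\cong\overline{\QQ(t)}$ and $C$ is not defined over $\Qb$.

The content of Theorem A is the lower bound. The proof in \cite{DKR} compares pole orders at the unique place at infinity. With several places, the poles of $[\xi,\eta]$ no longer control those of $\xi$ and $\eta$: for a non-constant unit $u$ and a vector field $\tau$, the bracket $[u^j\tau,u^{-j}\tau]$ is a constant multiple of $u^{-1}\tau(u)\tau$ for every $j$. Nor is there an obstruction at the generic point, since every vector field becomes a bracket on some open subset (Proposition \ref{functionfield}). One therefore has to exclude infinitely many families of brackets at once. Our second main result does this in two ways.

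\begin{thB} (Theorems \ref{codim} and \ref{explicit})
Let $C=\Cb\setminus P$ be a smooth affine curve of genus $g\geq1$ defined over an algebraically closed subfield $k_0\subset k$. Let $M$ be a sufficiently large integer, and let $u_1,\dots,u_m$ be a basis, defined over $k_0$, of the space of vector fields on $C$ with poles of order at most $M$ along $P$.
\begin{itemize}
\item[(i)] Suppose that $v=\sum\gamma_ju_j$ has simple zeros and has poles of order exactly $M$ along $P$. If $v$ is a single bracket, then $\trdeg_{k_0}k_0(\gamma_1,\dots,\gamma_m)\leq m-2g$.
\item[(ii)] If $t\in k$ is transcendental over $k_0$, then for all sufficiently large integers $A$ the vector field $\sum_{j=1}^m(t+j)^{1/A}u_j$ is not a single bracket.
\end{itemize}
\end{thB}

The codimension $2g$ in (i) cannot be improved in general (Example \ref{sharp}). To prove Theorem B, we view a bracket as the Wronskian of a pencil and attach to the pencil a space of quadratic differentials. These yield linear relations satisfied by the derivatives of $v$ with respect to the ground field. The main new point is that the heights of these relations are bounded in terms of $v$ alone, however large the poles of the pencil are. A specialization argument then gives Theorem A(i).

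Several ingredients are classical. The dimension count in Section \ref{sec:quad} is a form of the Brill--Noether count for pencils with prescribed ramification, compare \cite{AC} and \cite{EH}. Differentiating with respect to the ground field goes back to \name{Manin} \cite{Man}. The estimate \eqref{rbound} is an elementary analogue, in residue characteristic zero, of the bounds of \name{Dwork} and \name{Robba} \cite{DR}.

\medskip

\noindent{\it Notation and conventions.} The field $k$ is always algebraically closed of characteristic zero, and curves are irreducible. For a smooth affine curve $C$ we write $\Cb$ for its smooth completion, $g$ for the genus, $P=\Cb\setminus C$ for the set of places at infinity (also viewed as a reduced divisor), and $n=|P|$. The tangent and cotangent sheaves of $\Cb$ are $\TT$ and $\Omega$. Rational vector fields and $1$-forms are multiplied and divided as tensors; thus the product of a $1$-form and a vector field is a function.

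Once a coordinate $x$ has been chosen, we identify a vector field $f\partial_x$ with its coefficient $f$ and denote $\partial_x$ by a prime. Then $[\xi,\eta]=\xi\eta'-\eta\xi'=\xi^2(\eta/\xi)'$, so that linearly independent vector fields never commute. `Width' means bracket width, and `a bracket' means a single bracket of two elements of $\Ve(C)$.

\section{Some basic upper bounds}

We first recall the rational case.

\begin{proposition}[{\cite[Corollary 2]{MR}}]
If $C$ is a rational smooth affine curve, then $\Ve(C)$ has width one.
\end{proposition}

\begin{proof}
View $C$ as an open subset of $\mathbb A^1$. Every vector field on $C$ can be written as $f'h^{-2}\partial_x$ with $f,h\in k[x]$ and $h$ invertible on $C$, and this equals $[h^{-1}\partial_x,fh^{-1}\partial_x]$.
\end{proof}

The upper bound in Theorem A is also elementary. It rests on the identity \eqref{KK} below, which is a relative of the formula of \name{Kaliman} and \name{Kutzschebauch} \cite{KK} used in \cite{AR}. For plane curves the bound is in \cite[Theorem~A]{MR}.

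\begin{proposition}\label{two}
Let $C$ be a smooth affine curve, and let $\xi,\eta\in L=\Ve(C)$ be linearly independent and without common zeros. Then $L=[\xi,L]+[\eta,L]$. In particular, $L$ has width at most two.
\end{proposition}

\begin{proof}
Put $v=[\xi,\eta]\neq0$. For $f\in\OO(C)$ we have $\xi(f)\eta=\eta(f)\xi$, and hence
\begin{equation}\label{KK}
[\xi,f\eta]-[\eta,f\xi]=2fv .
\end{equation}
So $[\xi,L]+[\eta,L]$ contains $\OO(C)v$. Let $w\in L$. At each zero $z$ of $v$, one of $\xi,\eta$ does not vanish, so $[\xi,\alpha]+[\eta,\beta]=w$ has a solution $(\alpha,\beta)$ in formal vector fields at $z$. As $C$ is affine, there are $\alpha,\beta\in L$ which approximate these finitely many formal solutions to any prescribed order. Then $w-[\xi,\alpha]-[\eta,\beta]\in\OO(C)v$.

To find a suitable pair, take any $\xi\neq0$ and choose $\eta\neq 0$ which is nonzero at the zeros of $\xi$ and vanishes at some other point.
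\end{proof}

By \cite[Theorem B]{MR}, the width does not increase when $C$ is replaced by a principal open subset. Under hypothesis (i) of Theorem A, it does not decrease either. It does drop in the limit.

\begin{proposition}\label{functionfield}
For every curve $C$, the Lie algebra $\Der_kk(C)$ has width one.
\end{proposition}

\begin{proof}
Let $v$ be a rational vector field, regular on a smooth affine open subset $C'\subset C$. The map $H^0(C',\Omega)\to \mathrm H^1_{\mathrm{dR}}(C')$ sending $\omega$ to the class of $v\omega^2$ is given by finitely many quadratic forms on an infinite-dimensional space. So there is $\omega\neq0$ with $v\omega^2=df$ for some function $f$. Then $v=[\omega^{-1},f\omega^{-1}]$.
\end{proof}

\section{Single brackets and quadratic differentials}\label{sec:quad}

From now on we assume $g\geq1$. Fix an integer $M$ such that
$$
N:=\deg\TT(MP)=2-2g+Mn\geq 4g+n,
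$$
and put
$$
V=H^0(\Cb,\TT(MP))\subset\Ve(C),\qquad W=H^0(\Cb,\Omega((M+1)P)).
$$
By the Riemann--Roch theorem, $m:=\dim V=N+1-g$ and $\dim W=N+n+3g-3$.

\begin{definition}
A vector field $v\in V$ is \emph{transversal} if its divisor is $Z-MP$, where $Z$ consists of $N$ distinct points of $C$.
\end{definition}

The sheaf $\TT(MP)$ is very ample. By Bertini's theorem, the non-transversal elements form a proper closed subset of $V$. They are therefore among the zeros of a nonzero polynomial $\Delta$ on $V$, which can be chosen over any field of definition of $\Cb$ and the points of $P$.

\subsection{The pencil attached to a bracket}\label{sec:pencil}
Let $v=[\xi,\eta]\in V$ be transversal, with $\xi,\eta\in\Ve(C)$. We make no assumption on the poles of $\xi$ and $\eta$. Put $U=k\xi\oplus k\eta$ and $S=Z\cup P$.

At a point $s\in\Cb$, the nonzero elements of $U$ have exactly two orders $a_s<b_s$. Fix $\zeta_s\in U$ of order $b_s$; it is unique up to a scalar. Comparing leading terms gives
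\begin{equation}\label{orders}
\ord_sv=a_s+b_s-1 .
\end{equation}
Since $a_s\geq0$ on $C$, we have $(a_s,b_s)=(0,2)$ for $s\in Z$ and $(a_s,b_s)=(0,1)$ for $s\notin S$.

Call $\zeta\in U$ \emph{$s$-normalized} if $[\zeta,\zeta_s]=v$. Such an element is unique modulo $k\zeta_s$, and the basis $(\zeta,\zeta_s)$ differs from $(\xi,\eta)$ by a matrix in $\mathrm{SL}_2(k)$.

Let $\omega\in W$. The quadratic differential $\omega/v$ is regular outside $S$ and has at most simple poles on $S$. For $\zeta\in U$ and $s\in S$, the vector field $\zeta\zeta_s/v$ vanishes at $s$ by \eqref{orders}, so the $1$-form $\omega\zeta\zeta_s/v^2$ is regular at $s$. Hence
$$
\alpha_s(\omega):=\Res_s\frac{\omega\zeta^2}{v^2}\qquad(\zeta\text{ is $s$-normalized})
$$
does not depend on the choice of $\zeta$. For arbitrary $\zeta_1,\zeta_2\in U$ we then have
\begin{equation}\label{residues}
\Res_s\frac{\omega\zeta_1\zeta_2}{v^2}=\alpha_s(\omega)\lambda_s(\zeta_1)\lambda_s(\zeta_2),\qquad\text{where }\lambda_s(\zeta)=\frac{[\zeta,\zeta_s]}{v}\in k .
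\end{equation}
Set
$$
Q=\{\omega\in W\mid \alpha_s(\omega)=0\text{ for all }s\in S\}.
$$
For $z\in Z$, the number $v'(z)$ is nonzero and independent of the local coordinate at $z$. We associate to $\omega\in Q$ the linear form
\begin{equation}\label{mu}
\mu_\omega\colon V\to k,\qquad \mu_\omega(w)=\sum_{z\in Z}\frac{(\omega w)(z)}{v'(z)^2}.
\end{equation}

\begin{lemma}\label{dimension}
The space $\{\mu_\omega\mid\omega\in Q\}$ has dimension at least $2g$.
\end{lemma}

\begin{proof}
The morphism $\eta/\xi\colon\Cb\to\mathbb P^1$ has ramification index $b_s-a_s$ at $s$, so it is unramified outside $S$. It takes the same value at two points exactly when the corresponding elements $\zeta_s$ are proportional. Since $g\geq1$, it has at least three branch points. Thus three of the linear forms $\lambda_s$, $s\in S$, are pairwise non-proportional, and the squares $\lambda_s^2$ span $\mathrm{Sym}^2U^*$. By \eqref{residues} and the residue theorem, $\sum_{s\in S}\alpha_s(\omega)\lambda_s^2=0$ for all $\omega\in W$. So the $N+n$ linear forms $\alpha_s$ satisfy three independent relations, and
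$$
\dim Q\geq\dim W-(N+n-3)=3g .
$$

Suppose that $\omega\in Q$ vanishes on $Z$. For $z\in Z$ and a $z$-normalized $\zeta$, we have $\zeta(z)\neq0$, so the equality $\alpha_z(\omega)=0$ forces $\omega$ to vanish twice at $z$. The sheaf $\Omega((M+1)P-2Z)$ has degree $4g-4+n-N<0$, whence $\omega=0$. Therefore the map $\omega\mapsto(\omega(z)/v'(z)^2)_{z\in Z}$ embeds $Q$ in the dual of $\bigoplus_{z\in Z}T_zC$.

Finally, the evaluation map $V\to\bigoplus_{z\in Z}T_zC$ has kernel $kv$, so its image has codimension $N-(m-1)=g$. Hence the kernel of $\omega\mapsto\mu_\omega$ has dimension at most $g$.
\end{proof}

\subsection{Derivations of the ground field}
Suppose that $C$ comes from a curve $C_0$ over an algebraically closed subfield $k_0\subset k$, and let $\delta$ be a $k_0$-derivation of $k$. Extend $\delta$ to $k(C)$ so that it kills $k_0(C_0)$, and let it act on vector fields through their coefficients in a coordinate $x\in k_0(C_0)$. This action does not depend on $x$, and it is a derivation of the bracket. It preserves $\OO(C)=k\otimes\OO(C_0)$ and $\Ve(C)=k\otimes\Ve(C_0)$. The points of $P$ are defined over $k_0$, so $\delta$ acts coefficientwise on Laurent expansions at these points and does not lower the order there. In particular, $\delta V\subset V$.

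\begin{lemma}\label{relation}
In the setting of Section \ref{sec:pencil}, we have $\mu_\omega(\delta v)=0$ for every $\omega\in Q$.
\end{lemma}

\begin{proof}
The $1$-form
$$
\Theta=\frac{\omega\,(\xi\,\delta\eta-\eta\,\delta\xi)}{v^2}
$$
is regular outside $S$. Let $s\in S$, let $\zeta$ be $s$-normalized, and put $\sigma=\zeta\,\delta\zeta_s-\zeta_s\,\delta\zeta$. The two bases of $U$ differ by a matrix of determinant one. By the Leibniz rule, $\xi\,\delta\eta-\eta\,\delta\xi-\sigma$ is therefore a linear combination of products of two elements of $U$. As $\omega\in Q$, formula \eqref{residues} gives
$$
\Res_s\Theta=\Res_s(\omega\sigma/v^2).
$$

If $s\in P$, then $\ord_s\sigma\geq a_s+b_s$, so $\omega\sigma/v^2$ is regular at $s$.

If $s=z\in Z$, we compute in a coordinate $x\in\OO(C_0)$ with $dx(z)\neq0$. Since $\zeta_z$ vanishes twice at $z$, the field $\delta\zeta_z$ vanishes at $z$. Thus $\sigma(z)=0$ and $\sigma'(z)=\zeta(z)(\delta\zeta_z)'(z)$. Evaluating $\delta v=[\delta\zeta,\zeta_z]+[\zeta,\delta\zeta_z]$ at $z$ gives $(\delta v)(z)=\zeta(z)(\delta\zeta_z)'(z)$ as well. Hence
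$$
\Res_z\Theta=\frac{(\omega\,\delta v)(z)}{v'(z)^2}.
$$
The assertion now follows from the residue theorem.
\end{proof}

Fix a basis $u_1,\dots,u_m$ of $V$ defined over $k_0$.

\begin{theorem}\label{codim}
If $v=\sum\gamma_ju_j$ is transversal and is a bracket, then
$$
\trdeg_{k_0}k_0(\gamma_1,\dots,\gamma_m)\leq m-2g .
$$
\end{theorem}

\begin{proof}
Say $\gamma_1,\dots,\gamma_r$ are algebraically independent over $k_0$. Choose $k_0$-derivations $\delta_1,\dots,\delta_r$ of $k$ such that $(\delta_i\gamma_j)_{i,j\leq r}$ is the identity matrix. Then $\delta_1v,\dots,\delta_rv\in V$ are linearly independent. By Lemmas \ref{dimension} and \ref{relation}, they lie in a subspace of codimension at least $2g$.
\end{proof}

Taking $k_0$ countable, we see that the transversal brackets lie in a countable union of subvarieties of $V$ of codimension at least $2g$. This already settles the case $k=\mathbb C$.

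\begin{example}\label{sharp}
Let $C$ be as in \cite[Theorem A]{DKR}, so that $n=1$ and there is a nowhere vanishing vector field $\tau$, which we take over $k_0$. Since $[\tau,f\tau]=\tau^2df$, the cokernel of $\ad\tau$ is isomorphic to $\mathrm H^1_{\mathrm{dR}}(C)\cong k^{2g}$. For large $M$, the intersection of $V$ with the image of $\ad\tau$ is thus a subspace of codimension $2g$, defined over $k_0$ and consisting of brackets. Its general element is transversal by Bertini's theorem. So the bound of Theorem \ref{codim} is attained as soon as $\trdeg_{k_0}k\geq m-2g$.
\end{example}

\section{Explicit vector fields which are not brackets}

We keep $k_0$, $C_0$ and the basis $u_1,\dots,u_m$. The aim of this section is to show that one transcendental parameter is enough.

\begin{theorem}\label{explicit}
Let $t\in k$ be transcendental over $k_0$. For all sufficiently large integers $A$ and any choice of the roots $\gamma_j=(t+j)^{1/A}$, the vector field $v=\sum_{j=1}^m\gamma_ju_j$ is not a bracket.
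\end{theorem}

Writing $v$ as a bracket of two fields with bounded poles amounts to solving finitely many polynomial equations with coefficients algebraic over $k_0(t)$. By the Nullstellensatz, we may assume throughout this section that $k$ is an algebraic closure of $k_0(t)$.

\subsection{Recollection on heights and Gauss norms}
Let $F\subset k$ be a finite extension of $k_0(t)$. For a place $\nu$ of $F/k_0$, put $|a|_\nu=\exp(-\ord_\nu(a)/[F:k_0(t)])$. The product formula $\prod_\nu|a|_\nu=1$ holds for $a\in F^*$. The height of a nonzero vector is
$$
h(a_1,\dots,a_r)=\sum_\nu\log\max_i|a_i|_\nu .
$$
It is non-negative, invariant under scaling, and independent of $F$. For $a\in k$ put $\hgt(a)=h(1,a)$; then $\hgt(t)=1$, and $\hgt$ vanishes on $k_0$. The following facts are immediate from the ultrametric inequality and the product formula (see \cite[Chapter 1]{BoG}).
\begin{itemize}
\item Both $\hgt(a+b)$ and $\hgt(ab)$ are at most $\hgt(a)+\hgt(b)$, and $\hgt(1/a)=\hgt(a)$ for $a\ne0$.
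\item If $a$ is a root of a monic polynomial with coefficients $c_i$, then $\hgt(a)\leq\sum\hgt(c_i)$.
\item If $a_j\neq0$, then $\hgt(a_i/a_j)\leq h(a_1,\dots,a_r)\leq\sum_l\hgt(a_l)$.
\end{itemize}

Each $|\cdot|_\nu$ extends to an absolute value on $F(C_0)$, the \emph{Gauss norm}. It is determined by
$$
\Big|\sum a_if_i\Big|_\nu=\max_i|a_i|_\nu
$$
for $a_i\in F$ and $k_0$-linearly independent $f_i\in k_0(C_0)$. It has the same value group as $|\cdot|_\nu$, and its residue field is $k_0(C_0)$. Fix a non-constant $x\in k_0(C_0)$ once and for all. The norm of a vector field or of a $1$-form is the norm of its coefficient in this coordinate. We have $|f'|_\nu\leq|f|_\nu$, and reduction to the residue field commutes with $\partial_x$.

\begin{lemma}\label{gauss}
Let $\nu$ be a place of $F$.
\begin{enumerate}
\item For $f\in F(C_0)\setminus F$, we have $|f'|_\nu=\min_{c\in F}|f-c|_\nu$.
\item Let $\Theta$ be a rational $1$-form defined over $F$ whose poles in $C$ are $F$-rational and have zero residues. Then $|\Res_p\Theta|_\nu\leq|\Theta|_\nu$ for every $p\in P$.
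\end{enumerate}
\end{lemma}

\begin{proof}
(1) For all $c\in F$ we have $|f-c|_\nu\geq|f'|_\nu>0$. The value group is discrete, so the minimum is attained at some $c$. Rescale so that $|f-c|_\nu=1$. By minimality, the reduction of $f-c$ is not constant. Its derivative is then nonzero, which means that $|f'|_\nu=1$.

(2) Choose regular $1$-forms $\Theta_i$ on $C_0$ whose classes form a basis of $H^0(C_0,\Omega)/d\OO(C_0)$. The curve $C$ is affine and $\Theta$ has no residues on it, so there is a function in $F(C_0)$ whose differential has the same principal parts on $C$ as $\Theta$. Consequently
$$
\Theta=\sum c_i\Theta_i+df,\qquad c_i\in F,\ f\in F(C_0).
$$
Since $\Res_p\Theta_i\in k_0$, it suffices to show that $\max|c_i|_\nu\leq|\Theta|_\nu$. If this fails, rescale so that $|\Theta|_\nu<\max|c_i|_\nu=1$. Then $|df|_\nu=1$, and by (1) we may assume $|f|_\nu=1$. Reduction gives $\sum\bar c_i\Theta_i=-d\bar f$ with $\bar c_i$ not all zero. The function $\bar f$ is regular on $C_0$ because its differential is. This contradicts the choice of the $\Theta_i$.
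\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
By Kummer theory, the monomials $\prod\gamma_j^{i_j}$ with $0\leq i_j<A$ are linearly independent over $k_0(t)$. Thus
\begin{equation}\label{kummer}
\text{no nonzero polynomial over $k_0$ of degree less than $A$ vanishes at $(\gamma_1,\dots,\gamma_m)$.}
\end{equation}
In particular, $v$ is transversal when $A>\deg\Delta$.

Suppose that $v$ is a bracket for infinitely many $A$. For each such $A$, taken large, choose a representation $v=[\xi,\eta]$ and use the notation of Section \ref{sec:pencil}. Choose also a finite extension $F$ of $k_0(t)$ over which the $\gamma_j$, the points of $Z$, and the fields $\xi$, $\eta$, $\zeta_s$ ($s\in S$) are defined.

Call an element of $k$ depending on $A$ \emph{small} if its height $\hgt$ is $O(1/A)$ as $A\to\infty$. The $\gamma_j$ are small, since $\hgt(\gamma_j)=1/A$. A bounded number of field operations applied to small elements gives a small element. A root of a nonzero polynomial of bounded degree with small coefficients is small. By Cramer's rule, the solution space of a homogeneous linear system of bounded size with small coefficients has a basis with small coordinates. We fix a basis of $W$ defined over $k_0$, and show that $Q$ has a basis with small coordinates.

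\medskip
\noindent{\it Step 1: for fixed $f\in k_0(C_0)$ and any $z\in Z$, the value $f(z)$ is defined and small.}

The $\gamma_j$ are linearly independent over $k_0$ and the $u_j$ have no common zero, so $z$ is not a $k_0$-point. Evaluation at $z$ is therefore an embedding $k_0(C_0)\to k$. In particular, $f(z)$ is defined and $x-x(z)$ is a local parameter at $z$.

We may assume that $f$ is not constant. Take the norm of $\sum X_ju_j$ from $k_0(C_0)(X_1,\dots,X_m)$ to $k_0(f)(X_1,\dots,X_m)$ and clear denominators. This yields a nonzero polynomial $G(X_1,\dots,X_m,T)$ over $k_0$, independent of $A$. Since $\sum\gamma_ju_j(z)=0$, we have $G(\gamma_1,\dots,\gamma_m,f(z))=0$. For large $A$ the polynomial $G(\gamma_1,\dots,\gamma_m,T)$ is nonzero by \eqref{kummer}, and its coefficients are small. So $f(z)$ is small.

It follows that $v'(z)$ and $v''(z)$ are small.

\medskip
\noindent{\it Step 2: the differential equation of the pencil has small coefficients.}

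Let $s\in S$ and let $\nu$ be a place of $F$. For an $s$-normalized $\zeta$ defined over $F$, we have $v=-\zeta_s^2(\zeta/\zeta_s)'$. By Lemma \ref{gauss}(1), after subtracting a suitable multiple of $\zeta_s$ from $\zeta$ we get
\begin{equation}\label{orthogonal}
|\zeta|_\nu\,|\zeta_s|_\nu=|v|_\nu .
\end{equation}
Here $\zeta$ depends on $\nu$, whereas $\zeta_s$ does not.

Put $r=\xi'\eta''-\eta'\xi''$. Every $\zeta\in U$ satisfies
\begin{equation}\label{ode}
v\zeta''-v'\zeta'+r\zeta=0 .
\end{equation}
The function $r$ is unchanged when $(\xi,\eta)$ is transformed by $\mathrm{SL}_2(k)$. Computing it in a basis satisfying \eqref{orthogonal}, we find
\begin{equation}\label{rbound}
|r|_\nu\leq|v|_\nu=\max_j|\gamma_j|_\nu\qquad\text{for all }\nu .
\end{equation}

The poles of $r$ are bounded independently of $A$. Indeed, put $d_s=\ord_s(dx)$ for $s\in\Cb$. The function $r$ is regular at the points of $C$ with $d_s=0$. At each of the finitely many other points, the coefficients of an $s$-normalized $\zeta$ and of $\zeta_s$ have orders $a_s+d_s$ and $b_s+d_s$, and $\partial_x$ lowers orders by at most $1+d_s$. By \eqref{orders},
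$$
\ord_sr\geq a_s+b_s-3-d_s\geq-M-2-d_s .
$$
Thus $r=\sum r_if_i$ for a fixed finite family of linearly independent $f_i\in k_0(C_0)$. By \eqref{rbound}, $|r_i|_\nu\leq\max_j|\gamma_j|_\nu$ for all $\nu$, so the $r_i$ are small. By Step 1, $r(z)$ is small for every $z\in Z$.

\medskip
\noindent{\it Step 3: the conditions at the zeros of $v$.}

Let $z\in Z$, let $\zeta$ be $z$-normalized, and write $\omega=f\,dx$. By \eqref{ode}, $\zeta'(z)/\zeta(z)=r(z)/v'(z)$. Expanding $f\zeta^2/v^2$ at its double pole gives
$$
\alpha_z(\omega)=\frac{\zeta(z)^2}{v'(z)^3}\,\big(v'f'+(2r-v'')f\big)(z).
$$
By Steps 1 and 2, the condition $\alpha_z(\omega)=0$ is equivalent to a linear equation on $W$ with small coefficients. Hence
$$
W_0=\{\omega\in W\mid\alpha_z(\omega)=0\text{ for all }z\in Z\}
$$
has a basis $\omega_1,\dots,\omega_l$ defined over $F$ with small coordinates. In particular,
\begin{equation}\label{smallbasis}
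\sum_\nu\log\max_i|\omega_i|_\nu=O(1/A).
\end{equation}

\medskip
\noindent{\it Step 4: the conditions at infinity.}

This is the step where the unbounded poles of $\xi$ and $\eta$ could cause harm. Let $p\in P$ and suppose that $\alpha_p$ does not vanish identically on $W_0$. Given a place $\nu$, choose a $p$-normalized $\zeta$ satisfying \eqref{orthogonal}. By \eqref{residues}, the forms $\omega_i\zeta^2/v^2$ have no residues on $C$. Lemma \ref{gauss}(2) therefore gives
$$
|\alpha_p(\omega_i)|_\nu\leq\frac{|\omega_i|_\nu\,|\zeta|_\nu^2}{|v|_\nu^2}=\frac{|\omega_i|_\nu}{|\zeta_p|_\nu^2}.
$$
The auxiliary element $\zeta$ no longer appears, so we may sum over all $\nu$:
$$
h\big(\alpha_p(\omega_1),\dots,\alpha_p(\omega_l)\big)\leq\sum_\nu\log\max_i|\omega_i|_\nu-2\sum_\nu\log|\zeta_p|_\nu .
$$
The last sum is the height of the coordinate vector of $\zeta_p$ in a basis of $\Ve(C_0)$, so it is non-negative. By \eqref{smallbasis}, the left-hand side is $O(1/A)$. After division by one of its nonzero coefficients, the equation $\alpha_p=0$ on $W_0$ thus has small coefficients. This holds for every $p$, so $Q$ has a basis with small coordinates.

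\medskip
\noindent{\it Step 5: conclusion.}

By Lemma \ref{dimension}, some element $\omega$ of this basis has $\mu_\omega\neq0$. By \eqref{mu} and Step 1, the numbers $\beta_j=\mu_\omega(u_j)\gamma_j$ are small, and they are not all zero. Hence $h(\beta_1,\dots,\beta_m)=O(1/A)$.

Apply Lemma \ref{relation} with $\delta=d/dt$. Since $\delta\gamma_j=\gamma_j/(A(t+j))$, we obtain
$$
\sum_{j=1}^m\rho_j=0,\qquad\text{where }\rho_j=\frac{\beta_j}{t+j}.
$$
So at every place $\nu$, the maximum of the $|\rho_j|_\nu$ is attained at least twice. If $\nu$ is not a pole of $t$, then $|t+j|_\nu\leq1$ for all $j$, with equality for all but at most one $j$. In this case $\max|\beta_j|_\nu=\max|\rho_j|_\nu$. If $\nu$ is a pole of $t$, then $\max|\beta_j|_\nu=|t|_\nu\max|\rho_j|_\nu$. Summing over $\nu$ yields
$$
h(\beta_1,\dots,\beta_m)=h(\rho_1,\dots,\rho_m)+1\geq1 .
$$
This is a contradiction for large $A$. \qed

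\medskip

If $k_0\neq k$, then every $t\in k\setminus k_0$ is transcendental over $k_0$. So Theorem \ref{explicit} and Proposition \ref{two} prove Theorem A(ii).

\section{Arbitrary non-rational curves}

We now drop the assumption that $C$ is defined over a smaller algebraically closed field.

\subsection{Fields of transcendence degree at least two}
Blowing up a point in a parameter space for $C$ makes the curve constant and still leaves a transcendental parameter. This reduces Theorem A(i) to Theorem \ref{explicit}.

\begin{theorem}\label{trdegtwo}
If $\trdeg_\QQ k\geq2$, then every non-rational smooth affine curve over $k$ carries a vector field which is not a bracket.
\end{theorem}

\begin{proof}
Choose a subfield $k_1\subset k$, finitely generated and of transcendence degree at least two over $\Qb$, over which $\Cb$ and the points of $P$ are defined. Spread these data out to a smooth projective family $\mathcal C\to B$ of curves of genus $g$ with $n$ disjoint sections, where $B$ is a smooth affine $\Qb$-variety with function field $k_1$. Let $\mathcal P$ be the sum of the sections. Pick a closed point $b\in B$, and let $R_0\subset k_1$ be the local ring of the exceptional divisor of the blow-up of $b$. Since $\dim B\geq2$, its residue field is transcendental over $\Qb$.

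Let $R$ be a valuation ring of $k$ dominating $R_0$. Its residue field $k'$ is algebraically closed and strictly contains $\Qb$. The morphism $\operatorname{Spec}k'\to B$ factors through $b$. So the special fibre $C'$ of $(\mathcal C\setminus\mathcal P)\times_B\operatorname{Spec}R$ is a curve of genus $g$ over $k'$ which is defined over $\Qb$.

For $j\geq M$, the sheaf $\TT_{\mathcal C/B}(j\mathcal P)$ has no first cohomology on the fibres. Its direct image on $B$ is therefore locally free and commutes with base change. Pulling it back to $R$ gives a finite free $R$-module $\Lambda_j$. The spaces $\Lambda_j\otimes k$ and $\Lambda_j\otimes k'$ consist of the vector fields with poles of order at most $j$ on $C$ and on $C'$ respectively. The bracket maps $\Lambda_j\times\Lambda_j$ to $\Lambda_{2j+1}$ and commutes with reduction.

By Theorem \ref{explicit}, there is $\bar v\in\Lambda_M\otimes k'$ which is not a bracket on $C'$; in particular $\bar v\neq0$. Lift it to $v\in\Lambda_M$, and suppose that $v=[\xi,\eta]$ with $\xi,\eta\in\Lambda_j\otimes k$ for some $j\geq M$. The plane $k\xi\oplus k\eta$ has a basis $\xi_1,\eta_1\in\Lambda_j$ with linearly independent reductions. To obtain one, fix a basis of $\Lambda_j$ and divide $\xi$ by a coordinate of minimal valuation. Then take a nonzero element of the plane for which this coordinate vanishes, and normalize it in the same way.

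We have $[\xi_1,\eta_1]=cv$ for some $c\in k$, and $c\in R$ because $\bar v\neq0$. Reduction gives $[\bar\xi_1,\bar\eta_1]=\bar c\,\bar v$. The left-hand side is nonzero, as $k'$ has characteristic zero and $\bar\xi_1,\bar\eta_1$ are linearly independent. So $\bar c\neq0$ and $\bar v$ is a bracket, a contradiction.
\end{proof}

\subsection{Curves with at most three places at infinity}
Here no transcendental element is needed, because three points of $\mathbb P^1$ have no moduli.

\begin{theorem}\label{threeplaces}
For any $k$, every non-rational smooth affine curve with at most three places at infinity carries a vector field which is not a bracket.
\end{theorem}

\begin{proof}
If $g=n=1$, then the tangent sheaf is trivial, and a nowhere vanishing vector field is not a bracket by \cite[Theorem A]{DKR}. So we may assume $2g+n>3$. Let $k_1\subset k$ be a finitely generated field over which $\Cb$ and the points of $P$ are defined, and let $u_1,\dots,u_m$ be a basis of $V$ defined over $k_1$. Choose an integer $d$ with
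$$
\binom{d+m-1}{m-1}>\binom{2d+m-2}{m-2};
$$
this is possible since the two sides are polynomials in $d$ of degrees $m-1$ and $m-2$. We claim that every transversal bracket $v\in V$ is a zero of some nonzero form of degree $d$ with coefficients in $k_1$.

Write $v=[\xi,\eta]$ and use the notation of Section \ref{sec:pencil}. There are at most three lines $k\zeta_p\subset U$ with $p\in P$. After changing $(\xi,\eta)$ by an element of $\mathrm{SL}_2(k)$, we may therefore assume that each $\zeta_p$ is proportional to $\ell_p(\xi,\eta)$, where $\ell_p(X,Y)$ is one of $X$, $Y$, $X+Y$. Let $E$ be the space of pairs $(\xi_1,\eta_1)\in\Ve(C)^2$ such that
$$
\ord_p\xi_1\geq a_p,\qquad\ord_p\eta_1\geq a_p,\qquad\ord_p\ell_p(\xi_1,\eta_1)\geq b_p\qquad\text{for all }p\in P .
$$
This space contains $(\xi,\eta)$ and is defined over $k_1$.

By \eqref{orders}, $a_p+b_p=1-M$. Let $(\xi_1,\eta_1)\in E$, and apply to both $(\xi,\eta)$ and $(\xi_1,\eta_1)$ a matrix in $\mathrm{SL}_2(\mathbb Z)$ which makes $\ell_p$ the second coordinate. This shows that
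$$
\ord_p[\xi_1,\eta_1]\geq-M\qquad\text{and}\qquad\ord_p(\xi\eta_1-\eta\xi_1)\geq1-M .
$$
So the bracket is a homogeneous quadratic map $E\to V$ defined over $k_1$, and $(\xi_1,\eta_1)\mapsto\xi\eta_1-\eta\xi_1$ is a linear map $E\to H^0(\Cb,\TT^{\otimes2}((M-1)P))$.

An element of the kernel of the linear map has the form $(f\xi,f\eta)$ with $f\in k(C)$. The function $f$ is regular on $\Cb$, because $\min(\ord_s\xi,\ord_s\eta)=a_s$ for all $s$, and $a_s=0$ on $C$. Hence the kernel is one-dimensional. The sheaf $\TT^{\otimes2}((M-1)P)$ has degree $N+2-2g-n>2g-2$, so
$$
\dim E\leq1+(N+3-3g-n)=m+3-2g-n<m .
$$
By the choice of $d$, the pull-back map from forms of degree $d$ on $V$ to forms of degree $2d$ on $E$ has a nonzero kernel. This kernel is defined over $k_1$, and its elements vanish at $v$. The claim follows.

Now fix an integer $D>\max(d,\deg\Delta)$. The algebraic numbers in $k_1$ form a number field, so $k$ contains an element $\theta$ of degree at least $D^m$ over $k_1$, for instance a root of $2$ of large prime order. Put
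$$
v=\sum_{j=1}^m\theta^{D^{j-1}}u_j .
$$
Distinct monomials of degree less than $D$ in the coordinates of $v$ are distinct powers $\theta^i$ with $i<D^m$. So no nonzero polynomial over $k_1$ of degree less than $D$ vanishes at $v$. Thus $v$ is transversal, and by the claim it is not a bracket.
\end{proof}

Together with Proposition \ref{two}, Theorems \ref{trdegtwo} and \ref{threeplaces} complete the proof of Theorem A.

\section{Concluding remarks}

The ground field need not be algebraically closed if it is large enough.

\begin{remark}
Let $K$ be a field of characteristic zero and infinite transcendence degree, such as $\mathbb R$ or $\QQ_p$. Let $C$ be a smooth geometrically irreducible affine curve of positive genus over $K$. Choose $v\in V$, defined over $K$, whose coordinates are algebraically independent over a finitely generated field of definition. By Theorem \ref{codim}, it is not a bracket even over $\overline K$. The pair $\xi,\eta$ of Proposition \ref{two} can be chosen over $K$, and the equality proved there descends to $K$. So $\Ve(C)$ has width two over $K$.
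\end{remark}

We expect that no hypothesis is needed in Theorem A, but we have not proved this.

\begin{question}
Let $C$ be a non-rational smooth affine curve with at least four places at infinity, over $\Qb$ or over $\overline{\QQ(t)}$. Is the width of $\Ve(C)$ always two?
\end{question}

By Theorem A(ii), the answer becomes positive after any proper algebraically closed extension of the ground field. The difficulty is that a countable union of proper subvarieties may contain all points of $V$ with coordinates in a countable field. In the proof of Theorem \ref{threeplaces}, a fourth place at infinity would bring in a cross-ratio whose field of definition we do not control.

Finally, our lower bounds are specific to curves, as they rely on the ordinary differential equation \eqref{ode} and on residues. This leaves the following problem, raised in \cite{AR} for the Koras--Russell cubic.

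\begin{question}
For which smooth affine varieties $X$ of dimension at least two, if any, does $\Ve(X)$ have width greater than one?
\end{question}

\end{document}
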